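\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[One edge and the survival of the contact process]
{A short proof that one edge can decide the survival of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\'o and Valesin found a tree of critical contact process rate $0$ which
splits, upon deletion of one edge, into two trees of critical rate at least
$1/4$. We give a short, self-contained proof of their theorem, with $1$ in place
of $1/4$. It needs no estimate on how the lifetime of the infection on a star
depends on the size of the star.
\end{abstract}

\maketitle

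\section{Introduction}

This note gives an elementary proof that a single edge can make the difference
between survival and extinction of the contact process.

In the \textit{contact process} with rate $\lambda\ge 0$ on a locally finite graph
$G=(V,E)$, each infected vertex becomes healthy at rate $1$ and infects each of
its neighbors at rate $\lambda$; see \cite{L99} for background. We define it
through the \textit{graphical construction}. Under a probability measure
$\P^\lambda_G$, take independent Poisson processes on $[0,\infty)$: one of
\textit{recovery marks}, with rate $1$, at each vertex, and one of
\textit{arrows} from $x$ to $y$, with rate $\lambda$, for each ordered pair
$(x,y)$ of neighbors. An \textit{infection path} moves forward in time, avoids
recovery marks, and changes vertex finitely many times, always by following an
arrow. We write $(x,s)\leftrightarrow(y,t)$ if such a path leads from $x$ at time
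$s$ to $y$ at time $t\ge s$. When the initially infected set is $A$, the infected
set at time $t$ is
\[
\xi^A_t=\{y\in V:\ (x,0)\leftrightarrow(y,t)\text{ for some }x\in A\}.
\]

Two properties are clear from this description: the state $\varnothing$ is
absorbing, and the process is \textit{monotone}, in that enlarging $A$ or
$\lambda$ only adds infection paths. We say that $\xi^A$ \textit{dies out} if
$\xi^A_t=\varnothing$ for some $t$, and that it \textit{survives} otherwise. The
critical rate is
\[
\lambda_c(G)=\sup\{\lambda:\ \P^\lambda_G(\xi^A\text{ dies out})=1
\text{ for every finite }A\subseteq V\}.
\]

Pemantle and Stacey \cite{PS01} conjectured that adding an edge to a connected
graph never changes $\lambda_c$, and Jung \cite{J05} confirmed this in the
vertex-transitive case. Szab\'o and Valesin \cite{SV16} showed that an edge
joining two separate graphs can have a drastic effect. The following is their
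Theorem~1, with the constant $1/4$ raised to $1$.

\begin{thm}\label{thm:main}
There are a locally finite tree $G$ and an edge $e^*$ of $G$ such that
$\lambda_c(G)=0$, while the two components $G_-$ and $G_+$ left by deleting $e^*$
satisfy $\lambda_c(G_-),\lambda_c(G_+)\ge 1$.
\end{thm}

We close the Introduction by comparing the proof with earlier work. The shape of
the tree is that of \cite{SV16}: it is $\Z$ with stars placed alternately on the
two sides of $e^*$, and the infection survives by passing from each star to the
next. In \cite{SV16} the sizes and positions of the stars are explicit, and they
are balanced against one another using four quantitative lemmas of Mountford,
Valesin and Yao \cite{MVY13}. The point of this note is that no balancing is
needed. If the parameters are chosen in the right order, each of them only has to
be large enough given the previous ones. Two qualitative lemmas, both proved
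below, then suffice. What we give up is a formula for the parameters.

Lemma~\ref{lem:star} is a soft version of \cite[Lemma~3.2]{MVY13}. The use of
leaves that do not recover for a unit of time is familiar from estimates on stars
such as \cite[Lemma~3.1]{MVY13}, which refines a result of \cite{BBCS05}. The
random walk comparison in Lemma~\ref{lem:ray} is classical, and also appears in
\cite[Lemma~2]{SV16}. Separating favorable regions by long hostile stretches is
the ``desert and oasis'' idea of \cite{MSS94,SS99}. Bethuelsen, Baptista da Silva
and Valesin \cite{BSV20} apply it recursively, along a convergent sequence of
rates, to build trees with a prescribed critical rate.

\section{Notation and preliminary results}

We write $\deg$ for degree and $\mathrm{dist}$ for graph distance, and we use the
same letter for a graph and its vertex set. Almost surely no mark or arrow falls
at an integer time, and we assume this throughout.

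There are two preliminary results. The first says that any fixed distance can be
overcome by a vertex of sufficiently large degree.

\begin{lemma}\label{lem:star}
Given $\lambda>0$, $\varepsilon>0$ and an integer $\ell\ge1$, there is an integer
$d$ with the following property. For any locally finite graph $G$ and vertices
$x,y$ with $\deg(x)\ge d$ and $\mathrm{dist}(x,y)=\ell$,
\begin{equation}\label{eq:star}
\P^\lambda_G\big((x,0)\leftrightarrow(y,n)\text{ for some integer }n\ge1\big)
\ge 1-\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Fix a path of length $\ell$ from $x$ to $y$. Let $C_n$ be the event that some
infection path confined to it leads from $(x,n)$ to $(y,n+1)$. The events
$C_0,C_1,\ldots$ are independent, and have a common probability $p>0$ that
depends only on $\lambda$ and $\ell$.

Next, let $K_n=\{(x,n)\leftrightarrow(x,n+1)\}$ and $0<\delta<1/2$. Call a
neighbor $z$ of $x$ \textit{useful} if there is an arrow from $x$ to $z$ during
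$[n,n+\delta]$, an arrow from $z$ to $x$ during $[n+1-\delta,n+1]$, and no
recovery mark at $z$ during $[n,n+1]$. The neighbors are useful independently,
each with probability $q=e^{-1}(1-e^{-\lambda\delta})^2>0$. If some $z$ is useful
and $x$ has no recovery mark in the two intervals of length $\delta$, then $K_n$
occurs, by a path that goes from $x$ to $z$ and back. Hence
$\P^\lambda_G(K_n^c)\le 2\delta+(1-q)^d$.

For any integer $T\ge 1$, the event in \eqref{eq:star} occurs if all of
$K_0,\ldots,K_{T-1}$ and at least one of $C_0,\ldots,C_{T-1}$ occur. So it fails
with probability at most
\[
(1-p)^T+2\delta T+T(1-q)^d .
\]
Choose $T$, then $\delta$, then $d$, so that each term is at most $\varepsilon/3$.
\end{proof}

The second says that, at rate $1$, the infection coming from any fixed finite
graph is stopped by a sufficiently long path.

\begin{lemma}\label{lem:ray}
Let $H$ consist of a finite graph $F$ and a half-line $v_0,v_1,v_2,\ldots$ that
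meets $F$ only at $v_0$. Then
\[
\lim_{m\to\infty}\P^1_H\big(\xi^F\text{ dies out without ever infecting }v_m\big)=1 .
\]
\end{lemma}

\begin{proof}
As $H$ has bounded degree, $\xi^F$ is a non-explosive Markov chain on the finite
subsets of $H$. If it dies out, it has therefore infected only finitely many
vertices. So it is enough to show that it dies out almost surely.

Let $R_t$ be the largest $r\ge1$ with $v_r\in\xi^F_t$, and let $R_t=0$ if
$\xi^F_t\subseteq F$. When $R_t=r\ge1$, just two transitions change $R_t$. At
rate $1$, $v_r$ infects $v_{r+1}$ and $R_t$ goes up by one. At rate $1$, $v_r$
recovers and $R_t$ goes down by at least one. Thus, from any starting state,
$R_t$ is dominated by a simple symmetric random walk until it hits $0$. That walk
is recurrent, so the stopping times
\[
\sigma_0=0,\qquad \sigma_{k+1}=\inf\{t\ge\sigma_k+1:\ \xi^F_t\subseteq F\}
\]
are almost surely finite.

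Let $\rho>0$ be the probability that, during a unit of time, every vertex of $F$
has a recovery mark and no arrow leaves a vertex of $F$. If this happens during
$[\sigma_k,\sigma_k+1]$, the process dies out. By the strong Markov property,
$\P^1_H(\xi^F_{\sigma_k}\ne\varnothing)\le(1-\rho)^k$, which tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Construction of $G$}

Start from $\Z$ and let $e^*=\{0,1\}$. We will attach $d_i$ new leaves to an
integer $o_i$ for each $i\ge1$, where
\[
\cdots<o_5<o_3<o_1=0,\qquad 1=o_2<o_4<o_6<\cdots .
\]
At the start of step $i=1,2,\ldots$, the integers $o_1,\ldots,o_{i+1}$ are known,
and $o_1,\ldots,o_{i-1}$ have received their leaves. The step consists of two
choices.

\begin{itemize}
\item[(a)] \textit{Make the star at $o_i$ large enough to reach $o_{i+1}$.}
Let $d_i$ be given by Lemma~\ref{lem:star} for $\lambda=1/i$,
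$\varepsilon=2^{-i}$ and $\ell=|o_i-o_{i+1}|$. Attach $d_i$ leaves to $o_i$.

\smallskip
\item[(b)] \textit{Put the next star on the same side out of reach.}
In the graph built so far, with $e^*$ deleted, let $H_i$ be the component of
$o_i$. It consists of a finite tree $F_i$ (the integers from $e^*$ up to and
including $o_i$, with their leaves) and a bare half-line issuing from $o_i$. By
Lemma~\ref{lem:ray}, we can choose $o_{i+2}\neq o_i$ on this half-line so that
\begin{equation}\label{eq:far}
\P^1_{H_i}\big(\xi^{F_i}\text{ dies out without ever infecting }o_{i+2}\big)
\ge 1-2^{-i}.
\end{equation}
\end{itemize}

The two choices do not compete. Moving $o_{i+2}$ far away forces $d_{i+1}$ to be
large, but that star is chosen later and lies on the other side of $e^*$, so it
plays no part in \eqref{eq:far}.

Let $G$ be the resulting locally finite tree. Deleting $e^*$ leaves two
components: $G_-$, which contains $0$, and $G_+$, which contains $1$.

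\subsection{Proof of $\lambda_c(G)=0$}

Fix $\lambda>0$ and an integer $k\ge\max(2,1/\lambda)$. Let $N_k=0$. For $i\ge k$,
let $N_{i+1}$ be the least integer $n>N_i$ such that
$(o_i,N_i)\leftrightarrow(o_{i+1},n)$, with $N_{i+1}=\infty$ if $N_i=\infty$ or
there is no such $n$. The event $\{N_i=m\}$ depends only on the marks and arrows
up to time $m$. Since $\lambda\ge1/i$, choice (a) and monotonicity therefore give
\[
\P^\lambda_G(N_i<\infty,\ N_{i+1}=\infty)\le2^{-i}.
\]
So all the $N_i$ are finite with probability at least
$1-\sum_{i\ge k}2^{-i}\ge1/2$. In that case $(o_k,0)\leftrightarrow(o_i,N_i)$ for
every $i\ge k$, and $N_i\to\infty$, so the process started from $\{o_k\}$
survives. As $\lambda>0$ was arbitrary, $\lambda_c(G)=0$.

\subsection{Proof of $\lambda_c(G_-),\lambda_c(G_+)\ge1$}\label{sub:ext}

Let $A\subseteq G_+$ be finite, and take $i$ even and large enough that
$A\subseteq F_i$. The tree $G_+$ is $H_i$ with extra leaves at
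$o_{i+2},o_{i+4},\ldots$, and a path from $F_i$ cannot reach these leaves without
first visiting $o_{i+2}$. Use the same marks and arrows for $H_i$ and $G_+$. On
the event in \eqref{eq:far}, the processes started from $F_i$ on the two graphs
then coincide, and both die out. Hence
\[
\P^1_{G_+}(\xi^A\text{ dies out})\ge
\P^1_{G_+}(\xi^{F_i}\text{ dies out})\ge1-2^{-i}.
\]
Letting $i\to\infty$ shows that $\lambda_c(G_+)\ge1$. The same argument with odd
$i$ applies to $G_-$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The construction also yields the best possible constant, if one is willing to
quote the following theorem of Bezuidenhout and Grimmett \cite{BG91}: for
$\lambda<\lambda_c(\Z)$, the probability $u(n)$ that the process on $\Z$ started
from $\{0\}$ ever infects $n$ decays exponentially in $n$.

This theorem extends Lemma~\ref{lem:ray} to all $\lambda<\lambda_c(\Z)$. Indeed,
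if $v_n\in\xi^F_t$, then an infection path within the half-line leads from $v_0$
to $(v_n,t)$. By time reversal, this has probability at most $u(n)$. Therefore
\[
\P^\lambda_H(\xi^F_t\ne\varnothing)\le
\P^\lambda_H\big(\varnothing\ne\xi^F_t\subseteq F\cup\{v_1,\ldots,v_m\}\big)
+\sum_{n>m}u(n).
\]
The first term on the right involves finitely many states, all transient because
$\varnothing$ is accessible from them. Letting $t\to\infty$ and then $m\to\infty$
gives extinction.

Now make choice (b) with a rate $\lambda_i<\lambda_c(\Z)$ in place of $1$, where
$\lambda_i\uparrow\lambda_c(\Z)$. By monotonicity, the argument of
Subsection~\ref{sub:ext} applies to every $\lambda<\lambda_c(\Z)$, so
$\lambda_c(G_\pm)\ge\lambda_c(\Z)$, while still $\lambda_c(G)=0$. No infinite
locally finite tree has a larger critical rate: it contains a half-line, whose
critical rate equals $\lambda_c(\Z)$ \cite[Corollary~2.5]{AMP10}.
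\end{remark}

\end{document}
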